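\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}

\title{A short proof of effective spectral gaps for random covers and random unitary bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a hyperbolic surface of finite area with at least one cusp. Hide proved that, with high probability, a random degree-$n$ cover of $X$ has no new eigenvalue below $\frac14-c\frac{(\log\log\log n)^2}{\log\log n}$, and a random rank-$n$ unitary bundle over $X$ has no eigenvalue below $\frac14-c\frac{(\log\log n)^2}{\log n}$. We deduce both results from the same random matrix estimates by averaging an eigenfunction over small discs. Neither a parametrix nor a linearization is needed. With a more recent estimate for random permutations, the argument gives the bound $\frac14-\frac{c}{(\log n)^2}$ in both models.
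\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $X=\Gamma\backslash\HH$ be a non-compact hyperbolic surface of finite area, where $\Gamma<\mathrm{PSL}_2(\mathbb{R})$ is discrete and torsion free. The group $\Gamma$ is free, so one obtains a random degree-$n$ cover $X_n$ by sending its generators to independent uniform permutations. Sending them to independent Haar unitaries gives a random flat bundle $E_\phi$ of rank $n$, with Laplacian $\Delta_\phi$. In both cases the spectrum below $\frac14$ is discrete. A cover inherits every eigenvalue of $X$, and its remaining eigenvalues, counted with multiplicity, are called \emph{new}. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

For each fixed $\epsilon>0$, Hide and Magee \cite{HM23} showed that $X_n$ a.a.s.\ has no new eigenvalue below $\frac14-\epsilon$, and Zargar \cite{Za22} proved the counterpart for $E_\phi$. Hide made these results effective.

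\begin{thm}[{\cite[Theorems 1.2 and 1.4]{Hi23}}]\label{thm:Hide}
There is $c=c(X)>0$ such that a.a.s.
\begin{enumerate}
\item $X_n$ has no new eigenvalue below $\frac14-c\frac{(\log\log\log n)^2}{\log\log n}$;
\item $\inf\spec\Delta_\phi\geqslant\frac14-c\frac{(\log\log n)^2}{\log n}$.
\end{enumerate}
\end{thm}

This paper gives a short proof of Theorem \ref{thm:Hide}. Its probabilistic input is the pair of norm estimates of Bordenave and Collins \cite{BC23} that is also quoted in \cite{Hi23}. Apart from these we use only textbook facts about hyperbolic surfaces, and no lemma of \cite{HM23} or \cite{Hi23}.

The proof also gives better rates. From \cite{BC23} it yields the error $c/(\log\log n)^2$ for covers, and the following for bundles.

\begin{thm}\label{thm:bundles}
There is $c=c(X)>0$ such that a.a.s.
\[
\inf\spec\Delta_\phi\geqslant\frac14-\frac{c}{(\log n)^2}.
\]
\end{thm}

If we quote the estimate of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH26} in place of \cite{BC23}, we get this rate for covers too.

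\begin{thm}\label{thm:covers}
There is an absolute constant $c>0$ such that, for each $X$, a.a.s.
\[
\spec(\Delta_{X_n})\cap\left[0,\frac14-\frac{c}{(\log n)^2}\right)
=\spec(\Delta_X)\cap\left[0,\frac14-\frac{c}{(\log n)^2}\right),
\]
with equal multiplicities.
\end{thm}

\subsection{Other related works}

\subsubsection*{Random graphs}

The model for these results is Friedman's theorem \cite{Fr08} that random regular graphs are almost Ramanujan. Bordenave and Collins \cite{BC19} extended it to random covers of any finite graph by proving strong convergence of random permutations. The estimates of \cite{BC23,CGTvH26} are quantitative forms of that convergence.

\subsubsection*{Random covers}

The work closest to ours in method is that of Hide, Macera and Thomas \cite{HMT25a}. For a \emph{closed} base surface they obtain a polynomial rate by applying the strong convergence theorem of Magee, Puder and van Handel \cite{MPvH25} to the operator that integrates over discs of radius $1$. For non-compact base manifolds, the theorem of Hide and Magee has been generalized by Moy \cite{Mo25}, who uses the heat operator, and by Ballmann, Mondal and Polymerakis \cite{BMP25}. Those results concern a fixed $\epsilon$.

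\subsubsection*{Other models of random surfaces}

For Weil--Petersson random closed surfaces, the gap $\frac14-\epsilon$ is due to Anantharaman and Monk \cite{AM25}, and a polynomial rate was obtained in \cite{HMT25b}. Petri \cite{Pe26} surveys both models.

\subsection{A word on the proof}

The estimates of \cite{BC23} that we use apply to operators $\sum_\gamma b_\gamma\otimes\rho(\gamma)$ in which $\gamma$ has word length at most $1$. The resolvent parametrix of \cite{HM23,Hi23} produces long words. In \cite{Hi23} one therefore counts these words, bounds their lengths, shortens them by repeated linearization, and does this for each point of a net of spectral parameters.

We arrange that long words never occur. Tile $\HH$ by the translates of an \emph{ideal} polygon, and let $A$ be the average over discs of a \emph{small} radius $r$. The tiling has no vertices in $\HH$, so a small disc crosses at most one edge, unless its centre is deeper than $L=\frac12\log\frac1r$ in a cusp. Up to that depth, $A$ involves only the generators of $\Gamma$, and the random matrix estimates apply directly. Inside the cusps, a Schur test bounds $A$ for every representation. Joining the two regions costs $O(r^2/L^2)$. On the other hand, an eigenvalue $\frac14-\eta^2$ of the Laplacian makes the norm of $A$ exceed its norm on $L^2(\HH)$ by a constant times $\eta^2r^2$. Hence $\eta=O(1/L)$.

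Several ingredients are borrowed. Comparing $\sum_\gamma a_\gamma\otimes\rho(\gamma)$ with an operator on $L^2(\HH)$, and treating the cusps separately, is the strategy of \cite{HM23}. Detecting eigenvalues by disc averages, through the inequality $\cosh u\geqslant1+u^2/2$, follows \cite{HMT25a}. Our finite rank approximation is a variant of \cite[Lemma 5.2]{Hi23}. The two regions are joined by the IMS localization formula \cite[Section 3.1]{CFKS87}, in a form for integral kernels like that in \cite{LY88}. What we add is the combination of an ideal polygon with a shrinking radius, and the observation that the localization error carries the same factor $r^2$ as the gain.

\subsection{Notation}

We write $z=x+iy$ for a point of $\HH$, $\mu$ for hyperbolic area, and $B(z,r)$ for the open hyperbolic disc. Its area is $v_r\eqdf4\pi\sinh^2(r/2)\geqslant\pi r^2$. ``For small $r$'' means for all $0<r\leqslant r_0$, where $r_0<1$ depends only on $X$.

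\section{Set up}

Take an ideal triangulation of $X$ and glue its triangles along a spanning tree of the dual graph. This gives an ideal polygon $F\subset\HH$ which is a fundamental domain for $\Gamma$. We call the sides of the tiles $\gamma F$ \emph{edges}. They form a locally finite family of pairwise disjoint complete geodesics. Each edge separates $\HH$, so the dual graph of the tiling is a tree, and the side pairings $\gamma_1,\dots,\gamma_d$ are a free basis of $\Gamma$. Here $d\geqslant2$. Put
\[
S\eqdf\{1,\gamma_1^{\pm1},\dots,\gamma_d^{\pm1}\}.
\]
If $\gamma\notin S$, every path from $F$ to $\gamma F$ meets at least two edges.

Choose a horoball neighbourhood of each cusp of $X$, and let $\Omega\subset\HH$ be the preimage of their union. We take them so small that the open horoballs making up $\Omega$ are at mutual distance greater than $1$, and that an edge meets one of them only if it ends at its point at infinity. Define the \emph{depth}
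\[
t(z)\eqdf\dist(z,\HH\setminus\Omega).
\]
It is $\Gamma$-invariant and $1$-Lipschitz, and its sublevel sets are compact modulo $\Gamma$. If one of the horoballs is moved to $\{y>1\}$ by an isometry, then $t=\log y$ on it. Throughout the paper,
\[
L\eqdf\tfrac12\log\tfrac1r.
\]

\begin{lem}\label{lem:edge}
For small $r$, every disc $B(z,r)$ with $t(z)\leqslant L$ meets at most one edge.
\end{lem}

\begin{proof}
Every point of $\HH$ has a neighbourhood meeting at most one edge, so the case $t(z)\leqslant1$ follows by compactness. If $t(z)>1$, the disc lies in one of the horoballs, which we move to $\{y>1\}$. The edges meeting this horoball form a periodic, locally finite family of vertical lines. As $X$ has finitely many cusps, their Euclidean spacing is at least some $\sigma(X)>0$. Since $\operatorname{Im}z\leqslant e^L=r^{-1/2}$, the Euclidean diameter of the disc is $2\operatorname{Im}(z)\sinh r\leqslant3\sqrt r$. This is less than $\sigma(X)$ for small $r$.
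\end{proof}

\subsection{Function spaces}

For a unitary representation $(\rho,V)$ of $\Gamma$, let $L^2_\rho$ be the Hilbert space of measurable $f:\HH\to V$ such that
\[
f(\gamma z)=\rho(\gamma)f(z)\quad(\gamma\in\Gamma),\qquad
\|f\|^2\eqdf\int_F|f|^2\,d\mu<\infty.
\]
Restriction to $F$ identifies $L^2_\rho$ with $L^2(F)\otimes V$. Let $\Delta_\rho\geqslant0$ be the Laplacian on $L^2_\rho$. When $\dim V<\infty$, it is classical that $\spec(\Delta_\rho)\cap[0,\frac14)$ consists of eigenvalues, whose eigenfunctions are smooth; see \cite{He83}. We need three representations.

\subsubsection*{Covers}

Let $\varphi\in\Hom(\Gamma,S_n)$ be uniformly random and let $X_n=\Gamma\backslash_\varphi(\HH\times\{1,\dots,n\})$. Let $\rho_\varphi$ be the resulting action of $\Gamma$ on the vectors in $\mathbb{C}^n$ with sum zero. Then $\Delta_{X_n}\cong\Delta_X\oplus\Delta_{\rho_\varphi}$, so the new eigenvalues of $X_n$ are exactly the eigenvalues of $\Delta_{\rho_\varphi}$.

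\subsubsection*{Unitary bundles}

Let $\phi(\gamma_1),\dots,\phi(\gamma_d)\in\mathrm{U}(n)$ be independent and Haar distributed, and let $\rho_\phi$ be the resulting action on $\mathbb{C}^n$. Then $L^2_{\rho_\phi}$ is the space of $L^2$ sections of $E_\phi$, and $\Delta_\phi=\Delta_{\rho_\phi}$. The law of $\phi$ does not depend on the choice of free basis, because Nielsen moves preserve Haar measure on $\mathrm{U}(n)^d$.

\subsubsection*{The regular representation}

Let $\lambda$ be the left regular representation on $\ell^2(\Gamma)$. There is a unitary isomorphism
\begin{equation}\label{eq:regular}
L^2(\HH)\cong L^2_\lambda,\qquad u\longmapsto\Big(z\mapsto\big(u(\gamma^{-1}z)\big)_{\gamma\in\Gamma}\Big).
\end{equation}

\section{Random matrix theory}

A \emph{pencil of size $m$} is a family $b=(b_\gamma)_{\gamma\in S}$ of complex $m\times m$ matrices with $b_{\gamma^{-1}}=b_\gamma^*$. For a unitary representation $\rho$ we put
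\[
b(\rho)\eqdf\sum_{\gamma\in S}b_\gamma\otimes\rho(\gamma).
\]
In this section $b$ is a deterministic pencil of size $m$ with $\|b(\lambda)\|\leqslant1$. Both $b$ and $m$ may depend on $n$, and $C$ depends only on $d$.

\begin{thm}[Bordenave--Collins \cite{BC23}]\label{thm:BC}
Let $\alpha=\frac{1}{32d+160}$.
\begin{enumerate}
\item If $m\leqslant n^{\sqrt{\log n}}$, then a.a.s.\ $\|b(\rho_\varphi)\|\leqslant\|b(\lambda)\|+C(\log n)^{-1/4}$.
\item If $m\leqslant n^\alpha$, then a.a.s.\ $\|b(\rho_\phi)\|\leqslant\|b(\lambda)\|+Cn^{-\alpha}$.
\end{enumerate}
\end{thm}

Part 1 is \cite[Corollary 1.5]{BC23}, cited in \cite{Hi23} as Corollary 1.4. Part 2 is \cite[Corollary 1.2]{BC23} together with concentration of measure; it is also a special case of \cite[Theorem 1.5]{CGvH24}. The next result is needed only for Theorem \ref{thm:covers}.

\begin{thm}[{\cite[Theorem 3.9]{CGTvH26}}]\label{thm:CGTvH}
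For $0<\epsilon\leqslant\frac12$,
\[
\mathbb{P}\big[\|b(\rho_\varphi)\|>\|b(\lambda)\|+\epsilon\big]\leqslant\frac{Cm}{n\epsilon^8}\log\frac1\epsilon.
\]
\end{thm}

The constant in the cited statement involves an upper bound for $\|b(\rho)\|$ over all unitary $\rho$. Here $2d+1$ is such a bound, since each $b_\gamma$ is a block entry of $b(\lambda)$ and so has norm at most $1$.

\section{The averaging operator}

For $0<r<1$ and a locally integrable scalar or vector valued function $f$ on $\HH$, define
\[
Af(z)\eqdf\int_\HH k(z,w)f(w)\,d\mu(w),\qquad
k(z,w)\eqdf\frac{1}{v_r}\mathbf{1}_{\{\dist(z,w)<r\}}.
\]
We abbreviate $\iint G\eqdf\int_F\int_\HH G(z,w)\,d\mu(w)\,d\mu(z)$. Both $F\times\HH$ and $\HH\times F$ are fundamental domains for the diagonal action of $\Gamma$. Hence, if $G$ is invariant under this action and is non-negative or integrable,
\begin{equation}\label{eq:swap}
\iint G(z,w)=\iint G(w,z).
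\end{equation}
Together with the pointwise inequality $|Af|^2\leqslant A(|f|^2)$, this shows that $A$ is a self-adjoint contraction on each $L^2_\rho$. The isomorphism \eqref{eq:regular} commutes with $A$.

\subsection{Eigenfunctions on \texorpdfstring{$\HH$}{H}}

\begin{lem}\label{lem:mean}
For each $\eta\in[0,\frac12]$ there is a number $h(\eta)$, depending also on $r$, such that $Af=h(\eta)f$ for every smooth $f$ on $\HH$ with $\Delta f=(\frac14-\eta^2)f$. Moreover $0<h(0)\leqslant1$ and
\[
h(\eta)\geqslant h(0)+\frac{\eta^2r^2}{160}.
\]
\end{lem}

\begin{proof}
The first claim is Selberg's mean value principle \cite[Section 1.8]{Iw02}: the average of $f$ over rotations about $z$ is a smooth radial eigenfunction, and such a function is determined by its eigenvalue and its value at $z$. Applying this at the point $i$ to $f=\frac12(y^{1/2+\eta}+y^{1/2-\eta})$ gives
\[
h(\eta)=\frac1{v_r}\int_{B(i,r)}y^{1/2}\cosh(\eta\log y)\,d\mu
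\geqslant h(0)+\frac{\eta^2}{2v_r}\int_{B(i,r)}y^{1/2}(\log y)^2\,d\mu.
\]
On the disc $B(ie^{3r/4},r/4)\subset B(i,r)$ we have $\log y\geqslant r/2$, so the last integrand is at least $r^2/4$ there. Since $v_{r/4}/v_r\geqslant\frac1{20}$ for $r\leqslant1$, the inequality follows. Finally $A1=1$, so $0<h(0)\leqslant h(\frac12)=1$.
\end{proof}

\subsection{Cusp estimate}

One Schur test bounds $A$ both in the cusps and on $\HH$.

\begin{lem}\label{lem:Schur}
The inequality $|\langle Af,f\rangle|\leqslant h(0)\|f\|^2$ holds
\begin{enumerate}
\item for every unitary representation $\rho$ and every $f\in L^2_\rho$ vanishing outside $\Omega$;
\item for every $f\in L^2(\HH)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p=e^{t/2}\mathbf{1}_\Omega$, a $\Gamma$-invariant function. Given $z\in\Omega$, move its horoball to $\{y>1\}$. The disc $B(z,r)$ meets no other horoball, so $p\leqslant y^{1/2}$ on the disc, with equality at $z$. Lemma \ref{lem:mean} gives $Ay^{1/2}=h(0)y^{1/2}$, and so $Ap\leqslant h(0)p$ on $\Omega$. For $z,w\in\Omega$ we have
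\[
|f(z)||f(w)|\leqslant\frac12|f(z)|^2\frac{p(w)}{p(z)}+\frac12|f(w)|^2\frac{p(z)}{p(w)}.
\]
Multiply by $k(z,w)$ and integrate. The two terms contribute equally by \eqref{eq:swap}, so
\[
|\langle Af,f\rangle|\leqslant\int_{F\cap\Omega}|f|^2\,\frac{Ap}{p}\,d\mu\leqslant h(0)\|f\|^2.
\]
For part 2, repeat this computation with the trivial group, $F=\Omega=\HH$ and $p=y^{1/2}$.
\end{proof}

\subsection{Interior estimate}

\begin{lem}\label{lem:interior}
For small $r$ there is a pencil $b$ of size at most $r^{-9}$, with $\|b(\lambda)\|\leqslant h(0)$, such that
\[
\langle Af,f\rangle\leqslant\big(\|b(\rho)\|+2|S|r^3\big)\|f\|^2
\]
for every unitary representation $(\rho,V)$ and every $f\in L^2_\rho$ vanishing where $t>L$.
\end{lem}

\begin{proof}
Let $K=\{z\in F:t(z)\leqslant L\}$. The functions in question form the subspace $L^2(K)\otimes V$ of $L^2_\rho$. For such an $f$ and $z\in K$,
\[
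Af(z)=\sum_{\gamma\in\Gamma}\int_Kk(z,\gamma w)\rho(\gamma)f(w)\,d\mu(w).
\]
By Lemma \ref{lem:edge}, only $\gamma\in S$ contribute. The compression of $A$ to $L^2(K)\otimes V$ is therefore
\[
a(\rho)\eqdf\sum_{\gamma\in S}a_\gamma\otimes\rho(\gamma),
\]
where $a_\gamma$ is the operator on $L^2(K)$ with kernel $k(z,\gamma w)$. We have $a_\gamma^*=a_{\gamma^{-1}}$. By \eqref{eq:regular} and part 2 of Lemma \ref{lem:Schur}, $\|a(\lambda)\|\leqslant h(0)$.

It remains to replace the $a_\gamma$ by matrices. For small $r$, the positive operator $T=\sum_{\gamma\in S}a_\gamma^*a_\gamma$ satisfies
\[
\operatorname{tr}T=\sum_{\gamma\in S}\|a_\gamma\|_{\mathrm{HS}}^2\leqslant\iint k^2=\frac{\mu(F)}{v_r}\leqslant r^{-3}.
\]
List its eigenvalues in decreasing order, and let $P$ be the orthogonal projection onto the span of the first $m=\lfloor r^{-9}\rfloor$ eigenvectors. The remaining eigenvalues are at most $r^{-3}/(m+1)\leqslant r^6$. Since $a_\gamma^*a_\gamma\leqslant T$, we get $\|a_\gamma(1-P)\|\leqslant r^3$ for all $\gamma\in S$. Taking adjoints gives $\|(1-P)a_\gamma\|\leqslant r^3$ for all $\gamma\in S$. Thus $\|a_\gamma-Pa_\gamma P\|\leqslant2r^3$.

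Let $b_\gamma=Pa_\gamma P$, acting on the range of $P$. Then $\|a(\rho)\|\leqslant\|b(\rho)\|+2|S|r^3$ for every $\rho$. Also $b(\lambda)$ is a compression of $a(\lambda)$, so $\|b(\lambda)\|\leqslant h(0)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:Hide}, \ref{thm:bundles} and \ref{thm:covers}}

The three lemmas combine into a deterministic criterion.

\begin{prop}\label{prop:main}
For small $r$, the pencil $b$ of Lemma \ref{lem:interior} has the following property. If $\rho$ is a finite dimensional unitary representation of $\Gamma$ with
\begin{equation}\label{eq:hyp}
\|b(\rho)\|\leqslant\|b(\lambda)\|+r^3,
\end{equation}
then
\[
\inf\spec\Delta_\rho\geqslant\frac14-\frac{2000}{(\log r)^2}.
\]
\end{prop}

\begin{proof}
Any point of the spectrum below $\frac14$ is an eigenvalue $\frac14-\eta^2$ with $0<\eta\leqslant\frac12$. Let $f\in L^2_\rho$ be a corresponding eigenfunction of norm $1$. Lemma \ref{lem:mean}, applied to each coordinate of $f$, gives $\langle Af,f\rangle=h(\eta)$. Put
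\[
\theta=\frac\pi2\min\Big(\frac tL,1\Big),\qquad f_1=f\cos\theta,\qquad f_2=f\sin\theta.
\]
Then $f_1$ vanishes where $t>L$, $f_2$ vanishes outside $\Omega$, and $\|f_1\|^2+\|f_2\|^2=1$. By the addition formula for the cosine,
\[
\langle Af,f\rangle-\langle Af_1,f_1\rangle-\langle Af_2,f_2\rangle
=\iint k(z,w)\big[1-\cos(\theta(z)-\theta(w))\big]\langle f(w),f(z)\rangle.
\]
Where $k(z,w)\neq0$ we have $|\theta(z)-\theta(w)|\leqslant\frac{\pi r}{2L}$, so the square bracket lies between $0$ and $\frac{\pi^2r^2}{8L^2}\leqslant\frac{2r^2}{L^2}$. Also $\iint k(z,w)|f(z)||f(w)|\leqslant1$, because $A$ is a contraction on $L^2(X)$. The right hand side is therefore at most $2r^2/L^2$.

Now apply Lemma \ref{lem:interior} and \eqref{eq:hyp} to $f_1$, and Lemma \ref{lem:Schur} to $f_2$:
\[
h(\eta)\leqslant\big(h(0)+(2|S|+1)r^3\big)\|f_1\|^2+h(0)\|f_2\|^2+\frac{2r^2}{L^2}
\leqslant h(0)+\frac{3r^2}{L^2}.
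\]
The last step holds for small $r$ because $rL^2\to0$ as $r\to0$. Comparing with Lemma \ref{lem:mean}, we find $\eta^2\leqslant480/L^2=1920/(\log r)^2$.
\end{proof}

All that is left is to choose $r=r(n)\to0$ so that \eqref{eq:hyp} holds a.a.s. Recall that $b$ is deterministic, has size $m\leqslant r^{-9}$, and satisfies $\|b(\lambda)\|\leqslant h(0)\leqslant1$.

\begin{proof}[Proof of Theorems \ref{thm:Hide} and \ref{thm:bundles}]
For covers take $r=(\log n)^{-1/13}$. For large $n$ we have $m\leqslant\log n$ and $C(\log n)^{-1/4}\leqslant r^3$. By part 1 of Theorem \ref{thm:BC}, $\rho_\varphi$ satisfies \eqref{eq:hyp} a.a.s. By Proposition \ref{prop:main}, $X_n$ a.a.s.\ has no new eigenvalue below
\[
\frac14-\frac{2000\cdot13^2}{(\log\log n)^2}.
\]
This implies part 1 of Theorem \ref{thm:Hide}.

For bundles take $r=n^{-\alpha/9}$. For large $n$ we have $m\leqslant n^\alpha$ and $Cn^{-\alpha}\leqslant r^3$. By part 2 of Theorem \ref{thm:BC}, $\rho_\phi$ satisfies \eqref{eq:hyp} a.a.s. Proposition \ref{prop:main} gives Theorem \ref{thm:bundles} with $c=2000\,(9/\alpha)^2$, and hence part 2 of Theorem \ref{thm:Hide}.
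\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Take $r=n^{-1/36}$, so that $m\leqslant n^{1/4}$. By Theorem \ref{thm:CGTvH} with $\epsilon=r^3=n^{-1/12}$, the representation $\rho_\varphi$ fails \eqref{eq:hyp} with probability $O(n^{-1/12}\log n)$. Since $\Delta_{X_n}\cong\Delta_X\oplus\Delta_{\rho_\varphi}$, Proposition \ref{prop:main} gives the theorem with $c=2000\cdot36^2$.
\end{proof}

\end{document}
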